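\documentclass{amsart}
\usepackage{amssymb}

\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Alt{Alt}
\DeclareMathOperator\SL{SL}
\newcommand\wrf{\mathbin{\wr^{\mathrm{f.v.}}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand\themaintheorem{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\title{Imbeddings into simple groups and groups of controlled growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every countable residually finite group of locally subexponential growth imbeds in a finitely generated simple group of intermediate growth. This is part of an imbedding theorem for all countable groups of locally subexponential growth, which preserves torsion and bounds the growth of the ambient group. Some loss of growth is unavoidable, and there is a group of intermediate growth that imbeds in no alternating full group of subexponential growth.
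\end{abstract}
\maketitle

\section{Introduction}

Higman, Neumann and Neumann~\cite{HNN} showed that every countable group lies in a finitely generated one, and Gorju\v skin~\cite{Gor} and Schupp~\cite{Sch} that the latter may be taken simple. The first statement has an analogue for growth. Write $v_K(n)$ for the growth function of a finitely generated group $K$, and say that a group has \emph{locally subexponential growth} if $\log v_K(n)=o(n)$ for each of its finitely generated subgroups $K$. Bartholdi and Erschler~\cite{BE} proved that every countable group of locally subexponential growth imbeds in a finitely generated group of subexponential growth.

Their theorem gives no bound on the growth of the ambient group, and the group they construct is far from simple. Nekrashevych found the first simple groups of intermediate growth~\cite{Nek18}, imbedded the first Grigorchuk group in such a group~\cite{Nek25}, and asked in the introduction of~\cite{Nek25} whether every group covered by~\cite{BE} imbeds in a simple group of intermediate growth. Bartholdi, Nekrashevych and Zheng~\cite{BNZ} gave the first upper bounds $\exp(n^\gamma)$, $\gamma<1$, for simple groups. The closest general result we know is due to Kionke and Schesler~\cite{KS}: every finitely generated, residually finite amenable group imbeds in a finitely generated simple amenable group. It says nothing about growth.

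\subsection{Main result}
Let $\eta\approx0.8105$ be the real root of $\eta^3+\eta^2+\eta=2$, and put
\[\alpha=\log2/\log(2/\eta)\approx0.7674.\]
The first Grigorchuk group $\Gamma$ of~\cite{Gri} satisfies $\log\log v_\Gamma(n)/\log n\to\alpha$, by Bartholdi~\cite{Bar} and Erschler and Zheng~\cite{EZ}.

A \emph{gauge} is a concave function $\varphi\colon[0,\infty)\to[0,\infty)$ with $\log(1+n)\le\varphi(n)=o(n)$. A group has \emph{local growth $O(\varphi)$} if $\log v_K=O(\varphi)$ for each finitely generated subgroup $K$, with a constant that may depend on $K$. A group is \emph{residually locally finite} if each non-trivial element survives in a locally finite quotient. Residually finite, locally finite and abelian groups all have this property.

\begin{maintheorem}\label{thm:main}
Let $\varphi$ be a gauge, let $\omega(n)\to\infty$, and let $B$ be a countable group of local growth $O(\varphi)$. Then $B$ imbeds in a finitely generated group $S$ with
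\[\log v_S(n)=O\big(\omega(n)\,n^\alpha\,\varphi(n^{1-\alpha})\big).\]
Moreover $S$ may be chosen so that both of the following hold:
\begin{enumerate}
\item if $B$ is torsion, then $S$ is torsion;
\item if $B$ is residually locally finite, then $S$ is simple.
\end{enumerate}
\end{maintheorem}

\begin{maincorollary}\label{cor:main}
Let $B$ be a countable group.
\begin{enumerate}
\item If $B$ has locally subexponential growth, then it imbeds in a finitely generated group of intermediate growth, which is torsion if $B$ is torsion, and simple if $B$ is residually locally finite.
\item If $B$ is abelian or locally finite, then it imbeds in a finitely generated simple group $S$ with $\log\log v_S(n)/\log n\to\alpha$.
\item $B$ imbeds in a finitely generated group of growth $\exp(O(n^\gamma))$ for some $\gamma<1$ if and only if it has local growth $O(n^\beta)$ for some $\beta<1$.
\end{enumerate}
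\end{maincorollary}

Part~(1) contains the theorem of~\cite{BE}, and answers Nekrashevych's question for all residually finite groups. By part~(2), $\Q$ lies in a simple group with the same growth exponent as $\Gamma$. To our knowledge, no simple group with this exponent was known.

\subsection{Limits of the main result}
One would like to have $\log v_S=O(\varphi)$, and to have $S$ simple for every $B$. The first wish cannot be met.

\begin{maintheorem}\label{thm:loss}
Let $\varphi$ be a gauge of order $n^\beta$ with $\alpha\le\beta<1$, or of order $n/(\log n)^\gamma$ with $\gamma>0$. There is a countable group of local growth $O(\varphi)$ that imbeds in no finitely generated group $S$ with $\log v_S=O(\varphi)$.
\end{maintheorem}

For $\varphi$ of order $n/(\log n)^\gamma$ the bound in Theorem~\ref{thm:main} is $O(\omega\varphi)$, so it is optimal. For $\varphi$ of order $n^\beta$ we do not know the best exponent; it lies between $\beta$ and $\alpha+(1-\alpha)\beta$.

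The second wish cannot be met by simple groups of the known kind. Let $c$ be a homeomorphism of order $3$ of a Cantor set, and let $U$ be a clopen set with $U,Uc,Uc^2$ disjoint. Write $c_U$ for the map equal to $c$ on $U\cup Uc\cup Uc^2$ and to the identity elsewhere. Call a group $S$ of homeomorphisms \emph{$3$-full} if, for every $c\in S$ of order $3$, every point moved by $c$ has arbitrarily small clopen neighbourhoods $U$ with $c_U\in S$. Topological full groups and their alternating subgroups~\cite{Nek19} are $3$-full by definition. This covers the simple groups of~\cite{Nek18,Nek25}. The simple groups of Theorem~\ref{thm:main} are $3$-full as well (Lemma~\ref{lem:full}).

\begin{maintheorem}\label{thm:full}
There is a finitely generated torsion group of intermediate growth that imbeds in no $3$-full group of locally subexponential growth.
\end{maintheorem}

Thus Nekrashevych's question has a negative answer among full groups. For arbitrary simple groups we leave it open.

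\section{Sketch of the proofs}

The proof in~\cite{BE} has two steps. First $B$ is imbedded in the derived subgroup of a group $H$ with the same local growth. Then the generators of $H$ are placed at sparse points of an orbit of $\Gamma$, as the values of a single element $f$ of an unrestricted wreath product. We keep both steps. The base of the wreath product is a normal subgroup, however, and to remove it we make two changes.

We let $H$ act near each of the chosen points, on a sequence of shrinking cylinders, through locally finite quotients. This is the familiar directed action on a rooted tree, used for imbeddings in~\cite{KS}. We also add generators that mix the coordinates of the tree with those on which $H$ acts. They play the part of the splitting of a generator in~\cite{Nek25}. The resulting group $G$ contains all finitary permutations, and a classical commutator argument shows that $[G,G]$ is simple.

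The mixing destroys the wreath product structure, so the growth has to be estimated directly. We count \emph{traverses}, a notion from~\cite{BNZ}, with the weights of~\cite{Bar}, used without cancellation as in~\cite{BE12}. A word of length $n$ has about $n^\alpha$ traverses at a suitable level, and the element it represents is determined by a small amount of data for each traverse. The constants do not depend on the spacing of the chosen points, so a sparse choice absorbs them into $\omega$.

For Theorem~\ref{thm:full} we use a central extension of $\Z/2\wr\Gamma$ in which the lamps anticommute. Its modules are so large that it generates a group of exponential growth together with a single element $c_U$. This is in the spirit of Matui's construction~\cite{Mat} of lamplighter groups inside full groups.

Groups act on the right, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. A gauge is non-decreasing and satisfies $\varphi(Mn)\le M\varphi(n)$ for $M\ge1$. Hence the condition $\log v_K=O(\varphi)$ does not depend on the generating set, and passes to finitely generated subgroups, finite products and finite extensions.

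\section{Imbedding in the derived subgroup}

For a group $K$ and a locally finite group $U$, let $K\wrf U$ be the subgroup of $K^U\rtimes U$ in which the functions take finitely many values. We use two facts from the proof of~\cite[Proposition~3.1]{BE}.
\begin{itemize}
\item $K\wrf U$ is a directed union of finite extensions of finite powers of $K$.
\item For every group $B$ there are locally finite groups $U_1,U_2$ such that $B$ imbeds in the derived subgroup of $(B\wrf U_1)\wrf U_2$.
\end{itemize}

\begin{proposition}\label{prop:H}
Let $B$ be countable, of local growth $O(\varphi)$. Then $B$ imbeds in $[H,H]$ for a group $H$ of local growth $O(\varphi)$ generated by a sequence of involutions $h_1,h_2,\dots$. If $B$ is torsion or residually locally finite, then so is $H$.
\end{proposition}
\begin{proof}
By the first fact, the operation $K\mapsto K\wrf U$ preserves local growth $O(\varphi)$, torsion and local finiteness. It is functorial in $K$, so it also preserves residual local finiteness. By the second fact, $B\le[B_1,B_1]$ for a countable group $B_1$ that inherits these properties from $B$.

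Let $H$ be the subgroup of $B_1^3\rtimes\Sym(3)$ generated by all involutions. Since $(g,g^{-1},1)(1\,2)$ is an involution, $H$ contains $(g,g^{-1},1)$, and likewise $(g',1,g'^{-1})$, for all $g,g'\in B_1$. Their commutator is $([g,g'],1,1)$.
\end{proof}

\section{The construction of $G$}

\subsection{The generators}
Let $X=\{0,1\}^\N$, with digits numbered from $1$. Let $V=(\Z/2)^2$, let $\pi_1,\pi_2,\pi_3\colon V\to\Z/2$ be its non-trivial homomorphisms, and put $\pi_{i+3}=\pi_i$. An element $s\in V$ fixes $1^\infty$. On a sequence whose first zero is at position $i$, it adds $\pi_i(s)$ to digit $i+1$. The group $\Gamma$ is generated by $V$ and the flip $a$ of the first digit. It is transitive on $\{0,1\}^j$ for every $j$.

Take $H$ from Proposition~\ref{prop:H}, and put $H_k=\langle h_1,\dots,h_k\rangle$. We choose homomorphisms $\lambda_1,\lambda_2,\dots$ from $H$ onto locally finite groups, and an $H$-set $Y$.
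\begin{description}
\item[Case I] $H$ is not residually locally finite. All $\lambda_k$ are trivial, and $Y=H$ with right multiplication.
\item[Case II] $H$ is residually locally finite. The kernels of the $\lambda_k$ intersect trivially, and $Y$ is a point.
\end{description}
Let $Z_k$ be a finite cyclic group, of order at least $4$ and divisible by $|\lambda_i(H_k)|$ for all $i\le k$. Put $Z=\prod_{k\ge1}Z_k$.

For each $k$ there is an action $\rho_k$ of $H$ on $Z$, with kernel $\ker\lambda_k$, in which $H_l$ acts through permutations of $Z_k\times\dots\times Z_l$ for every $l\ge k$. Indeed, start with a free action of $\lambda_k(H_k)$ on $Z_k$. A free action of $\lambda_k(H_l)$ on $Z_k\times\dots\times Z_l$, multiplied by the trivial action on $Z_{l+1}$, extends to a free action of $\lambda_k(H_{l+1})$, because free actions of a finite group on sets of the same finite size are isomorphic.

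Let $2=m_1<m_2<\cdots$ be integers with $m_{k+1}\ge m_k+5$; they will be chosen in \S\ref{ss:proof}. Put $l_k=m_k+3$ and
\[\Omega=X\times Z\times Y,\qquad T_{j,k}=\{0,1\}^j\times Z_1\times\dots\times Z_k,\qquad T_k=T_{l_k,k}.\]
A point of $T_{j,k}$ defines a \emph{cylinder} of $\Omega$, and its first coordinate is its \emph{word}. The group $\Sym(T_{j,k})$ acts on $\Omega$ by \emph{prefix replacement}, leaving all other coordinates unchanged. Put $A=\bigcup_k\Sym(T_k)$. Since $\Sym(T_k)\le\Alt(T_{k+1})$, the group $A$ is simple. The group $\Gamma$ acts on $\Omega$ through $X$.

For a finite word $p$ we define an action $\theta_p$ of $H$ on $\Omega$. If the $X$-coordinate of a point begins with a word $p1\cdots10$ of length $m_k+2$ (possibly with no $1$'s), then $\theta_p(h)$ applies $\rho_k(h)$ to the $Z$-coordinate. If the $X$-coordinate is $p1^\infty$, it applies $h$ to the $Y$-coordinate. All other points are fixed. Put
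\[p_i=1^{m_i-1}0,\qquad f=\prod_{i\ge1}\theta_{p_i}(h_i).\]
The factors have disjoint supports. The $i$th factor involves $\rho_k(h_i)$ only for $k\ge i$, and this permutation acts on $Z_k$ alone.

Let $u_k=1^{m_k}01\cdots10$ be the word of this form with length $l_{k+1}$. Let $e_k$ act on the points whose $X$-coordinate begins with $u_k$, by the following involution of $Z_k\times Z_{k+1}$:
\[(0,r)\leftrightarrow(1,r+1)\quad(r\in Z_{k+1}),\qquad(2,0)\leftrightarrow(3,0).\]
Thus $e_k\in\Sym(T_{k+1})$. Put $e=\prod_{k\ge1}e_k$; again the supports are disjoint. Finally, define
\[\Sigma=\Sym(T_1)\cup V\cup\{e,f\},\qquad G=\langle\Sigma\rangle,\qquad S=[G,G].\]
The group $G$ contains $\Gamma$ and is generated by finitely many involutions. So $S$ has finite index in $G$, and is finitely generated.

\subsection{Subgroups of $G$}

\begin{lemma}\label{lem:A}
The group $S$ contains $A$.
\end{lemma}
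\begin{proof}
As $A$ is perfect, it suffices to show that $\Alt(T_k)\le G$ implies $\Alt(T_{k+1})\le G$. Consider the equivalence relation on $T_{k+1}$ generated by lying in the support of a $3$-cycle that belongs to $G$. Then $G$ contains the alternating group of each class, and $\Alt(T_k)$ permutes the classes. We show that there is only one class.

Write $u_k=py$ with $|p|=l_k$, and $T_{k+1}=T_k\times\{0,1\}^{|y|}\times Z_{k+1}$. For $0\le i\le3$ let $\tau_i=(p,0,\dots,0,i)\in T_k$. Let $\sigma,\sigma'\in T_k$ be distinct points whose words begin with $0$. The support of the $3$-cycle $\kappa=(\tau_2\;\sigma\;\sigma')$ meets that of $e$ in the single cylinder $(\tau_2,y,0)$. Hence $[\kappa,e]=[\kappa,e_k]$ is a $3$-cycle on $(\tau_2,y,0)$, $(\tau_3,y,0)$ and $(\sigma,y,0)$. Conjugating by $\Alt(T_k)$, we see that $T_k\times\{y\}\times\{0\}$ lies in one class $C$, which is therefore $\Alt(T_k)$-invariant.

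Suppose that $T_k\times\{y\}\times\{r\}\subseteq C$. Conjugating the $3$-cycle on $(\tau_0,y,r)$, $(\sigma,y,r)$, $(\sigma',y,r)$ by $e$ gives $(\tau_1,y,r+1)\in C$, and so $T_k\times\{y\}\times\{r+1\}\subseteq C$. Thus $C$ contains all points with word $u_k$. Conjugating by $\Gamma$ the $3$-cycles on these points, we find that the class of any point of $T_{k+1}$ depends only on its word. This gives an equivalence relation $\sim$ on words of length $l_{k+1}$.

We show by induction on $i\ge l_k$ that words which agree after the $i$th digit are equivalent. For $i=l_k$, take two points that differ only in the coordinate $Z_1$. Some element of $\Alt(T_k)$ fixes the first and changes the first $l_k$ digits of the second as we please, which proves the claim.

Assume the claim for some $i<l_{k+1}$. Let $x$ be a digit and $q$ a suffix, and put $u=1^{i-1}0xq$ and $u'=0^ixq$. Then $u\sim u'$, so $G$ contains a $3$-cycle on points whose words are $u$ and $u'$, both occurring. Choose $s\in V$ with $\pi_i(s)=1$. It acts on these cylinders by prefix replacement, so conjugation by $s$ gives $us\sim u's$. Now $u's$ agrees with $u$ after the $i$th digit, while $us$ is $u$ with digit $i+1$ flipped. This proves the claim for $i+1$.
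\end{proof}

\begin{lemma}\label{lem:imbed}
The map $\theta_{11}$ imbeds $[H,H]$ in $S$.
\end{lemma}
\begin{proof}
The action $\theta_{11}$ involves every $\rho_k$ as well as $Y$, so it is faithful in both cases. Note that $\theta_p(h)$ is the product of $\theta_{p1}(h)$ and an element of $A$ supported over $p0$. Note also that an element of $A$ that replaces $p$ by a word $p'$ of the same length conjugates $\theta_p$ to $\theta_{p'}$.

Let $\kappa\in A$ exchange the words $p_i$ and $0^{m_i}$. Then $[f,\kappa]=\theta_{p_i}(h_i)^{-1}\theta_{0^{m_i}}(h_i)$ lies in $G$. By the two observations and Lemma~\ref{lem:A}, $G$ contains
\[g_{i,q}=\theta_q(h_i)^{-1}\theta_{11}(h_i)\qquad\text{for }q\in\{00,01\}.\]
Conjugation by $g_{i,00}$ shows that $\{h:\theta_{11}(h)\in S\}$ is normal in $H$. This subgroup contains all $[h_i,h_j]$, since $[g_{i,00},g_{j,01}]=\theta_{11}([h_i,h_j])$. So it contains $[H,H]$.
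\end{proof}

In Case II, $\Omega$ is a Cantor set, and $G$ acts by homeomorphisms. Indeed, $e$ and $f$ agree with elements of $A$ near every point whose $X$-coordinate has at least two zeros. They fix the remaining points, and close to those they change only coordinates $Z_l$ with $l$ large.

\begin{lemma}\label{lem:simple}
In Case II the group $S$ is simple.
\end{lemma}
\begin{proof}
Let $M\le S$ be the normal closure of $A$ in $G$. Each element of $\Sigma$ is the product of an element of $A$ and an element of $G$ supported over the word $1$. If $g,g'$ are supported over $1$, then $[g,g'^a]=1$, and $a\in A$. Hence $G/M$ is abelian, and $M=S$.

Let $1\ne N\trianglelefteq S$. Choose $x\in N$ and a non-empty open set $U$ with $Ux\cap U=\emptyset$. For $g\in G$, the simple group $A^g\le S$ contains non-commuting elements $\kappa,\kappa'$ supported in $U$. Then $[\kappa^{-1},\kappa']=[[\kappa,x],\kappa']$ is a non-trivial element of $N\cap A^g$. So $A^g\le N$ for all $g$, and $N=S$.
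\end{proof}

\begin{lemma}\label{lem:full}
In Case II the group $S$ is $3$-full.
\end{lemma}
\begin{proof}
Let $c\in S$ have order $3$ and move a point $\nu$. Choose $\nu'$ outside the $c$-orbit of $\nu$, with infinitely many zeros in its $X$-coordinate. Near $\nu'$, every element of $G$ agrees with an element of $A$. Let $U,U'\in T_k$ be the cylinders containing $\nu,\nu'$. For large $k$, the sets $U,Uc,Uc^2$ are disjoint from each other and from all $U'c^i$, and each $c^i$ acts on $U'$ by prefix replacement.

Let $\kappa$ be the transposition $(U\;U')$. Let $\kappa_i$ be the conjugate of $\kappa^{c^i}$ by the element of $\Sym(T_k)$ that exchanges $U'c^i$ and $U'$ (the identity if they are equal). Then $\kappa_i\in G$ exchanges $xc^i$ and $x\kappa$ for $x\in U$, and fixes all other points. So $\kappa_0,\kappa_1,\kappa_2$ generate a copy of $\Sym(4)$, in which $c_U$ is a $3$-cycle. Hence $c_U\in S$.
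\end{proof}

\section{Trajectories and traverses}

Let $f_{\le k}$ be the part of $f$ that involves $\rho_1,\dots,\rho_k$, and let $e_{<k}=e_1\cdots e_{k-1}$. Both lie in $\Sym(T_k)$. Replacing $f,e$ by $f_{\le k},e_{<k}$ gives the \emph{truncated action} of words over $\Sigma$ on $T_{j,k}$, for every $j\ge l_k$. Two properties follow from the definitions.
\begin{itemize}
\item[(P1)] For $i\ge l_1$, digit $i+1$ changes only when a letter $s\in V$ with $\pi_i(s)=1$ is applied to a point beginning with $1^{i-1}0$.
\item[(P2)] The projections to $T_{j,k}$ from $\Omega$ and from $T_{l_{k+1},k+1}$ (for $j\le l_{k+1}$) are equivariant, except when $e$ is applied to a point beginning with $u_k$.
\end{itemize}

Fix a word $w=s_1\cdots s_n$ over $\Sigma$. The \emph{trajectory} of $\tau\in T_{j,k}$ is at $\tau s_1\cdots s_t$ at time $t$. The \emph{left end} of $T_{j,k}$ is the set of points with word $1^j$, and the \emph{right end} is the set of points with word $1^{j-1}0$.

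\begin{definition}
A \emph{traverse} is a segment of a trajectory that starts at one end, finishes at the other, and meets neither end in between. Let $N(j,k)$ be the total number of traverses of all trajectories in $T_{j,k}$.
\end{definition}

\begin{proposition}\label{prop:traverses}
There are constants $K_k$, depending only on $|Z_1|,\dots,|Z_k|$, such that
\[N(j,k)\le K_k(\eta^jn+2^j)\qquad\text{for all }j\ge l_k\text{ and all }w.\]
\end{proposition}

The proof uses one lemma for increasing $j$ and one for increasing $k$.

\begin{lemma}\label{lem:contract}
For $j\ge l=l_k$ we have $N(j,k)\le6\big(\eta^{j-l}N(l,k)+|T_{j,k}|\big)$.
\end{lemma}
\begin{proof}
Put $\mu=1-\eta^3$. For $1\ne s\in V$, let $\|s\|_j$ be $1-\eta$, $1-\eta^2$ or $\eta^3$ according as the least $i>j$ with $\pi_i(s)=0$ is $j+1$, $j+2$ or $j+3$. Put $\|1\|_j=0$. The equation defining $\eta$ shows that the largest of the three values is the sum of the other two, so $\|\cdot\|_j$ is subadditive. It also gives, with $\pi_{j+1}(s)\in\{0,1\}$,
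\begin{equation}\label{eq:weights}
\|s\|_{j+1}+\mu\,\pi_{j+1}(s)\le\eta\,(\mu+\|s\|_j),
\end{equation}
with equality for $s\neq1$.

Split the visits of a trajectory to the ends of $T_{j,k}$ into \emph{runs}, maximal sequences of consecutive visits to the same end. Traverses correspond to pairs of consecutive runs. The \emph{label} of a run is the product of the letters from $V$ applied at its visits. A right run is \emph{active} if $\pi_j$ is non-zero on its label. A \emph{block} is a maximal sequence of left runs not separated by an active right run, and its label is the product of their labels. Give a block with label $\sigma$ the weight $\mu+\|\sigma\|_j\in[\mu,1]$. Let $W_j$ be the total weight of the blocks of all trajectories in $T_{j,k}$. Then $W_l\le N(l,k)+|T_{l,k}|$.

Consider a trajectory in $T_{j,k}$ whose blocks have labels $\sigma_1,\dots,\sigma_r$. It has two lifts to $T_{j+1,k}$. A lift is at an end exactly when the original trajectory is at the left end. By (P1), a right run changes digit $j+1$ in total if and only if it is active. So the runs of each lift are the blocks of the original trajectory, with the same labels, and each is a left run for one lift and a right run for the other. This gives $N(j+1,k)\le2W_j/\mu$.

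The number of blocks of a lift exceeds its number of active runs by at most one. So the blocks of the two lifts have total weight at most
\[2\mu+\sum_{i=1}^r\big(\|\sigma_i\|_{j+1}+\mu\,\pi_{j+1}(\sigma_i)\big).\]
By~\eqref{eq:weights} and $2\mu<1$, we get $W_{j+1}\le\eta W_j+|T_{j,k}|$. Therefore $W_j\le\eta^{j-l}N(l,k)+2|T_{j,k}|$. The lemma follows, since $2/(\mu\eta)<6$.
\end{proof}

\begin{lemma}\label{lem:stage}
We have $N(l_{k+1},k+1)\le2|Z_{k+1}|\,N(l_{k+1}-2,k)$.
\end{lemma}
\begin{proof}
Put $j=l_{k+1}-2$, and consider a traverse in $T_{j+2,k+1}$. Its last digit changes, so by (P1) at some time its word begins with $1^j0$. Its final word begins with $1^{j+1}$, so digit $j+1$ changes later. At the first such change its word begins with $1^{j-1}0$.

Between these two times digit $j+1$ is $0$, whereas digit $j+1$ of $u_k$ is $1$. By (P2), this segment projects to a segment of a trajectory in $T_{j,k}$, and the projection contains a traverse. That traverse, together with digit $j+2$ and the $Z_{k+1}$-coordinate at its start, determines one step of the original traverse, and hence all of it.
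\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:traverses}]
We have $l_1=5$ and $N(l_1,1)\le2|Z_1|n$. Suppose that $N(l_k,k)\le K(\eta^{l_k}n+2^{l_k})$. Lemma~\ref{lem:contract} gives the assertion for $k$, with $K_k=6(K+|Z_1|\cdots|Z_k|)$. Lemma~\ref{lem:stage} then gives the hypothesis for $k+1$, with $K$ replaced by $2\eta^{-2}|Z_{k+1}|K_k$.
\end{proof}

\section{Growth and torsion of $G$}

\subsection{The action on tails}
Call $j$ \emph{$k$-regular} if $m_k+4\le j<m_{k+1}$. Fix such a $j$, put $T=T_{j,k}$, and write $\Omega=T\times\Xi$. An element of $\Xi$ is a \emph{tail}: it consists of the digits after the $j$th, the coordinates $Z_l$ with $l>k$, and $Y$. Digits keep their original numbers. A tail is \emph{special} if its first zero is at position $l_{k+1}$, and \emph{generic} otherwise. A point of $T$ is \emph{near} if its $j$th digit is $1$.

Let $\iota$ be the flip of digit $j+1$. At the left end of $T$, the elements of $V$ and of $\theta_{1^j}(H_k)$, as well as $e$ and $f$, act on the tail only, and independently of the point. Let $E$ be the group of permutations of $\Xi$ that they generate.

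\begin{lemma}\label{lem:E}
The group $E$ is a quotient of $H_k\times((\Z/2)^2\wr V)$, with the obvious generators. It preserves the position of the first zero of a tail, and acts on special tails through $V$.
\end{lemma}
\begin{proof}
All generators preserve the position of the first zero. The group $\theta_{1^j}(H_k)$ is supported on tails with no zero or with first zero at some $m_l+2$, and it commutes with $V$. The involutions $f$ and $e$ are supported on tails with first zero at some $m_l$, respectively $m_l+1$. These three sets of tails are disjoint and contain no special tail. On the supports of $e$ and $f$, the digit after the first zero is $1$, and $V$ changes only that digit. So the $V$-conjugates of $e$ and $f$ commute with each other.
\end{proof}

A letter $s\in\Sigma$ sends $(\tau,\xi)$ to $(\tau s,\xi)$, where $\tau s$ is given by the truncated action, except in the following \emph{events}.
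\begin{itemize}
\item[(a)] $\tau$ is at the right end and $s\in V$ has $\pi_j(s)=1$. Then $\xi$ is moved by $\iota$.
\item[(b)] Either $\tau$ is at the left end and $s\in V\cup\{e,f\}$, or $\tau$ has word $p_i1\cdots1$ with $i\le k$ and $s=f$. Then $\xi$ is moved by the corresponding generator of $E$, which in the second case is the image of $h_i$.
\item[(c)] $\tau$ has word $1^{m_k}01\cdots1$, the tail is special, and $s=e$. Then $e_k$ acts on $Z_k\times Z_{k+1}$.
\end{itemize}
Events (a) and (b) fix $\tau$. Events (b) and (c) occur only at near points.

Let $w=s_1\cdots s_n$. A \emph{departure} is a pair $(t,\tau)$, with $\tau$ at the right end, such that the trajectory in $T$ which is at $\tau$ at time $t$ reaches a near point before it is again at the right end. Until it reaches that near point, the trajectory is also the $T$-coordinate of the true motion in $\Omega$, whatever the tail.

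Forget the $j$th digit of such a trajectory. It then starts at the left end of $T_{j-1,k}$, and by (P1) it reaches the right end before returning. Hence
\begin{equation}\label{eq:dep}
w\text{ has at most }N(j-1,k)\text{ departures.}
\end{equation}

\subsection{Counting elements}

\begin{proposition}\label{prop:count}
There are constants $C_k$, depending only on $\varphi$, on $H_k$ with its generators and on $|Z_1|,\dots,|Z_{k+1}|$, with the following property. If $n\ge2$ and some $k$-regular $j$ satisfies $\eta^jn\le2n^\alpha$ and $2^j\le32n^\alpha$, then
\[\log v_G(n)\le C_k\,n^\alpha\varphi(n^{1-\alpha}).\]
\end{proposition}
\begin{proof}
We write $C$ for various constants with the stated dependence. Let $w$ be a word of length $n$; recall that $1\in\Sigma$. A \emph{node} is a departure or a pair $(0,\tau)$ with $\tau\in T$. By~\eqref{eq:dep} and Proposition~\ref{prop:traverses}, the number of nodes is at most an integer $P$, independent of $w$, with $n^\alpha\le P\le Cn^\alpha$.

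Given a node $(t,\tau)$ and a tail $\xi$, apply $s_{t+1},s_{t+2},\dots$ to $(\tau,\xi)\in\Omega$. Stop at the first time $t'>t$ at which either $t'=n$, or $t'$ and the current $T$-coordinate $\tau'$ form a departure. Call this motion a \emph{leg}.

In a leg, no near point is visited after an event (a). Otherwise the last visit to the right end before that near point would be a departure strictly between $t$ and $t'$. So all events (b) and (c) precede all events (a). By Lemma~\ref{lem:E}, the tail is special at these events if and only if $\xi$ is special. This leaves two possibilities.
\begin{itemize}
\item If $\xi$ is generic, the leg follows the truncated action, and the final tail is $\xi g\iota^\varepsilon$ with $g\in E$ and $\varepsilon\in\{0,1\}$. The data $(t',\tau',g,\varepsilon)$ depend only on the node.
\item If $\xi$ is special, the final tail is obtained by giving the $Z_{k+1}$-coordinate a new value $r'$, applying some $s\in V$, and then applying $\iota^\varepsilon$. The data $(t',\tau',r',s,\varepsilon)$ depend only on the node and on the $Z_{k+1}$-coordinate of $\xi$.
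\end{itemize}
The motion of any point under $w$ is a concatenation of legs. So the list of nodes with these data determines the element of $G$ represented by $w$.

Since $|T|\le Cn$, there are at most $n^C$ possibilities for a node and its data other than $g$, hence at most $n^{CP}$ for the whole list. The generic legs are the pieces into which the departures cut the trajectories in $T$. At each time at most $(k+1)|Z_1|\cdots|Z_k|$ points of $T$ have an event (b). So the elements $g$ have total length at most $Cn$. By Lemma~\ref{lem:E}, $\log v_E\le C\varphi$. Choose first the lengths of the elements $g$ and then the elements. By concavity of $\varphi$, the number of choices is at most
\[(Cn+1)^P\exp\big(CP\,\varphi(Cn/P)\big).\]
The result follows from $\varphi(Cn/P)\le C\varphi(n^{1-\alpha})$ and $(1-\alpha)\log n\le\varphi(n^{1-\alpha})$.
\end{proof}

\begin{proposition}\label{prop:torsion}
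If $H$ is torsion and $K_k\eta^{m_k}\to0$, then $G$ is torsion.
\end{proposition}
\begin{proof}
Let $g\in G$ be represented by a word $w$ of length $n$. Choose $k$ so that the $k$-regular level $j=m_k+4$ satisfies $K_k\eta^{j-1}n<1$. If $(t,\tau)$ were a departure of some $w^q$, then $(t,\tau),(t+n,\tau),\dots,(t+in,\tau)$ would be departures of $w^{q+i}$. For large $i$ this contradicts~\eqref{eq:dep} and Proposition~\ref{prop:traverses}. So no power of $w$ has a departure.

Let the \emph{type} of a tail be ``generic'' if it is generic, and its $Z_{k+1}$-coordinate if it is special. If events (a) are ignored, the letters permute the finite set of pairs $(\tau,\text{type})$. Let $q$ be the order of $w$ in this action. The trajectories of $w^q$ on this set are closed. None of them visits both the right end and a near point, since $w^{2q}$ would then have a departure.

If the trajectory of a pair avoids near points, then it does not depend on the type, and $g^q$ acts on $\{\tau\}\times\Xi$ as a power of $\iota$. Otherwise it avoids the right end, so no event (a) occurs. Then $g^q$ preserves the set of points with this $\tau$ and this type, and acts on it as an element of $E$. Thus $\Omega$ is a finite union of $g^q$-invariant sets, and on each of them $g^q$ has finite order by Lemma~\ref{lem:E}.
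\end{proof}

\subsection{Proof of the main result}\label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The constants $K_k$ and $C_k$ do not depend on $m_2,m_3,\dots$. So for $k\ge2$ we may choose $m_k\ge m_{k-1}+5$ such that
\[K_k\eta^{m_k}\le1/k,\qquad\text{and}\qquad\omega(n)\ge C_k\ \text{ whenever }n^2\ge m_k.\]

For large $n$, let $j_0\le n$ be the least integer with $(2/\eta)^{j_0}\ge n$. Then $\eta^{j_0}n\le2^{j_0}\le2n^\alpha$. One of $j_0,\dots,j_0+4$ is $k$-regular for some $k\ge2$, and then $m_k\le j_0\le n$. Proposition~\ref{prop:count} gives
\[\log v_G(n)\le C_k\,n^\alpha\varphi(n^{1-\alpha})\quad\text{for some }k\ge2\text{ with }m_k\le n.\]
There is a constant $D\geq1$ with $v_S(n)\le v_G(Dn)$. Apply the last estimate to $Dn$. For $n\ge D$ we have $m_k\le Dn\le n^2$, so $\log v_S(n)\le D\,\omega(n)\,n^\alpha\varphi(n^{1-\alpha})$ for large $n$.

The group $B$ imbeds in $S$ by Proposition~\ref{prop:H} and Lemma~\ref{lem:imbed}. Assertions (1) and (2) follow from Proposition~\ref{prop:torsion} and Lemma~\ref{lem:simple}.
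\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The group $S$ contains $[\Gamma,\Gamma]$, which has finite index in $\Gamma$. So $\liminf\log\log v_S(n)/\log n\ge\alpha$ by~\cite{EZ}.

For~(1), write $B$ as an increasing union of finitely generated groups $B_k$. Choose $\delta_k>0$ with $\delta_k\log v_{B_k}(n)\le2^{-k}n$ for all $n$. Then $\sum_k\delta_k\log v_{B_k}(n)=o(n)$, and this function is bounded above by a gauge $\varphi$. Thus $B$ has local growth $O(\varphi)$. Since $n^\alpha\varphi(n^{1-\alpha})=o(n)$, Theorem~\ref{thm:main} with a slow enough $\omega$ gives $\log v_S(n)=o(n)$.

For~(2), take $\varphi(n)=\log(1+n)$ and $\omega(n)=\log n$. For~(3), take $\varphi$ of order $n^\beta$ and any $\gamma$ with $\alpha+(1-\alpha)\beta<\gamma<1$; the converse is clear.
\end{proof}

\begin{remark}
The last remark of~\cite{BE} imbeds $[G,G]$ in a two-generated subgroup of $G\wr C$, with $C$ finite cyclic. So if simplicity is not required, the group in Theorem~\ref{thm:main} may be taken two-generated.
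\end{remark}

\section{Obstructions}

Let $X_0$ be the orbit of $o=1^\infty$ under $\Gamma$. It is infinite, so there are $\gamma_1,\gamma_2,\ldots\in\Gamma$ with $|\gamma_i|\le i$ and the points $o\gamma_i$ distinct. We write $K\wr\Gamma$ for the restricted permutational wreath product over $X_0$. For a gauge $\varphi$, the estimate of~\cite{BE12}, see also~\cite[\S5]{BE}, states that
\begin{equation}\label{eq:wreath}
\log v_K=O(\varphi)\quad\text{implies}\quad\log v_{K\wr\Gamma}(n)=O\big(n^\alpha\varphi(n^{1-\alpha})\big).
\end{equation}

\subsection{Loss of growth}

\begin{proof}[Proof of Theorem~\ref{thm:loss}]
By~\cite[Theorem~A]{BEg}, a function $F$ with $F(2n)\le F(n)^2\le F(2n/\eta)$ for all large $n$ is equivalent to the growth function of a group. This applies to $\exp(n^\beta)$ and to $\exp(n/(\log n)^\gamma)$. So there is a finitely generated group $K$ with $\log v_K\asymp\varphi$.

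Suppose first that $\varphi$ has order $n^\beta$. Let $B$ be the union of the groups $K^r\rtimes\Sym(r)$, $r\ge1$. It has local growth $O(\varphi)$. Let $S\ge B$ be finitely generated, and let the generators of the first copy of $K$ have length at most $D$ in $S$. The first $r$ copies are conjugate, so $v_S(rDm+D_r)\ge v_K(m)^r$ for all $m$, with $D_r$ independent of $m$. Hence $\liminf\log v_S(n)/n^\beta\ge\delta r^{1-\beta}$ for some $\delta>0$ independent of $r$. This lower limit is therefore infinite.

Suppose now that $\varphi$ has order $\psi(n)=n/(\log n)^\gamma$. Put $B_0=K$ and $B_{k+1}=B_k\wr\Gamma$, with $B_k$ imbedded at $o$. By~\eqref{eq:wreath}, $B=\bigcup B_k$ has local growth $O(\varphi)$. Let $S\ge B$ be finitely generated, and put
\[\delta_k=\liminf_{n\to\infty}\frac{\log\#\{g\in B_k:|g|_S\le n\}}{\psi(n)}.\]
Then $\delta_0>0$. Let the generators of the copy of $\Gamma$ in $B_{k+1}$ have length at most $D$ in $S$. The products $g_1^{\gamma_1}\cdots g_r^{\gamma_r}$, with $g_i\in B_k$ and $|g_i|_S\le m$, are distinct and have length at most $r(m+2Dr)$. Take $r=\lfloor n^{1/3}\rfloor$ and $m=\lfloor n/r\rfloor-2Dr$. Then $r\psi(m)\sim(3/2)^\gamma\psi(n)$, so $\delta_{k+1}\ge(3/2)^\gamma\delta_k$. Hence $\log v_S/\psi\to\infty$.
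\end{proof}

\subsection{A group that imbeds in no full group}
Consider the real Clifford algebra with generators $\chi_x$ for $x\in X_0$, subject to $\chi_x^2=1$ and $\chi_x\chi_y=-\chi_y\chi_x$ for $x\ne y$. Let $\Lambda$ be the group generated by the $\chi_x$, and let $z=-1\in\Lambda$. The group $\Gamma$ permutes the $\chi_x$. Put $W=\Lambda\rtimes\Gamma$. It is generated by $\Gamma$ and $\chi_o$, the involution $z$ is central, and $W/\langle z\rangle=\Z/2\wr\Gamma$. So $W$ is torsion, and it has intermediate growth by~\eqref{eq:wreath}.

\begin{lemma}\label{lem:clifford}
Let $x$ be a non-zero vector of an $\F_3W$-module, with $xz=-x$. There is a constant $C$ such that, for arbitrarily large $d$, there are $1=g_1,g_2,\dots,g_d\in W$ with $xg_1,\dots,xg_d$ linearly independent and $\sum_{r<d}|g_rg_{r+1}^{-1}|\le Cd$.
\end{lemma}
\begin{proof}
Write $\chi_i=\chi_{o\gamma_i}$ and $\Lambda_i=\langle z,\chi_1,\dots,\chi_i\rangle$. This is a normal subgroup of $\Lambda$, and its elements have length $O(i^2)$ in $W$. The Clifford algebra over $\F_3$ on $2\lfloor i/2\rfloor$ such generators is central simple of dimension $4^{\lfloor i/2\rfloor}$. Hence a non-zero $\F_3\Lambda_i$-module on which $z$ acts as $-1$ has dimension at least $2^{\lfloor i/2\rfloor}$.

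Fix $j$, and order the monomials $g=\chi_1^{\varepsilon_1}\cdots\chi_j^{\varepsilon_j}$ by the value of $\sum\varepsilon_i2^i$. Select $g$ if $xg$ is not in the span of the earlier vectors. Let $g_1,\dots,g_d$ be the selected monomials, in order. Then $d\ge2^{\lfloor j/2\rfloor}$.

An \emph{$i$-interval} is the set of monomials with given $\varepsilon_{i+1},\dots,\varepsilon_j$. Since $\Lambda_i$ is normal, the vectors $xg$ with $g$ in an $i$-interval span a $\Lambda_i$-submodule. So the number of selected monomials in an $i$-interval is the dimension of a quotient of $\Lambda_i$-submodules, and is either $0$ or at least $2^{\lfloor i/2\rfloor}$. Thus at most $2^{-\lfloor i/2\rfloor}d$ of the $i$-intervals contain a selected monomial.

If $i$ is the largest index at which $g_r$ and $g_{r+1}$ differ, then $g_rg_{r+1}^{-1}\in\Lambda_i$, and $g_r$ is the last selected monomial of its $(i-1)$-interval. The required sum is therefore $O\big(d\sum_ii^22^{-\lfloor(i-1)/2\rfloor}\big)=O(d)$.
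\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Let $B$ be the central product of $W$ and $\SL_2(\F_3)$, in which $z$ is identified with $-I$. It is finitely generated and torsion, and has intermediate growth. Suppose that $B$ lies in a $3$-full group $S$.

Choose a point moved by $z$. Since $\SL_2(\F_3)$ is generated by elements of order $3$, one such element $c$ also moves this point. The group $\langle c,z\rangle\cong\Z/6$ then acts freely on its orbit. Choose a clopen neighbourhood $U$ of the point whose six translates are disjoint, with $c_U\in S$.

As $W$ commutes with $c$, we have $(c_U)^g=c_{Ug}$ for $g\in W$. These elements have order $3$ and commute, so they generate an $\F_3W$-module inside $S$. The element $x=c_U(c_{Uz})^{-1}$ is non-trivial and satisfies $x^z=x^{-1}$. With $g_1,\dots,g_d$ from Lemma~\ref{lem:clifford}, the $2^d$ elements
\[\prod_{r=1}^d(x^{g_r})^{\varepsilon_r}=x^{\varepsilon_1}(g_1g_2^{-1})\,x^{\varepsilon_2}(g_2g_3^{-1})\cdots x^{\varepsilon_d}g_d,\qquad\varepsilon_r\in\{0,1\},\]
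are distinct, and have length at most $(2C+1)d$ in $\langle W,x\rangle$. So this finitely generated subgroup of $S$ has exponential growth.
\end{proof}

\end{document}
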